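\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\im{im}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\wt{wt}
\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\TT{\mathbb T}
\newcommand\bp{\mathbf p}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cH{\mathcal H}
\newcommand\tq{\widetilde q}
\newcommand\inv{^{-1}}
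\newcommand\qmn{\mathcal O_q(M_N(\kk))}

\title{Classification of pointed Hopf actions on quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify linear actions of finite-dimensional pointed Hopf algebras on quantum affine spaces. The classification covers all pointed Hopf algebras of dimension prime to $6$ on every quantum affine space, and all finite-dimensional pointed Hopf algebras when the parameters avoid an explicit exceptional set. We give a parallel classification for quantum matrix algebras and prove a Shephard--Todd--Chevalley theorem for the actions on quantum affine spaces. For commutative polynomial rings we show that exactly five nonabelian irreducible reflection groups arise from skew-primitive elements.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in noncommutative invariant theory is to list the finite quantum symmetries of a given algebra. Semisimple Hopf actions on commutative domains factor through groups \cite{EW1}, and actions with trivial homological determinant on quantum planes are classified in \cite{CKWZ}. Much of the work on pointed Hopf algebras starts from a chosen family. Gaddis, Won, and Yee treated Taft algebras acting on quantum planes \cite{GWY}. Cline and Gaddis treated generalized Taft algebras and bosonizations of quantum linear spaces acting on quantum affine spaces and quantum matrix algebras \cite{CG}. They proposed, as a long-term goal, to classify the actions of \emph{all} finite-dimensional pointed Hopf algebras on these algebras.

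We solve this problem for quantum affine spaces, apart from certain degenerate parameters, and for those parameters we still solve it for Hopf algebras of dimension prime to $6$. The group of grouplikes need not be abelian, the braiding need not be of Cartan type, and the Hopf algebra need not be coradically graded. The actions are described by labelled quivers on the set of variables. For quantum matrix algebras of size at least three we solve the problem when the grouplikes form a subgroup of odd order in the standard torus.

A finite-dimensional pointed Hopf algebra has a finite-dimensional Nichols algebra, and this restricts the skew derivations through which it can act. The main work is the converse. A Nichols relation among skew derivations could act as a new skew derivation, and then the Hopf algebra they generate could be infinite-dimensional. We prove that this does not happen. The proof reads the degree of a relation as a flow in the quiver, and it does not use the explicit presentations of Nichols algebras.

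Our elementary skew derivations are analogues of those used by Etingof and Walton for fields \cite{EW2,EW3}, where twisted Borel subalgebras and twisted small quantum groups of type $A$ already appear. Etingof and Negron constructed actions of pointed Hopf algebras of Cartan type on suitably chosen division algebras \cite{EN}. Here the algebra is fixed and we find all the actions. We rely on Heckenberger's classification of finite root systems \cite{H2} and on Angiono's theorem on generation in degree one \cite{An}.

\section{Preliminaries}

The field $\kk$ is algebraically closed of characteristic zero. For a Hopf algebra $H$ and $g\in G(H)$, let $P_{g,1}(H)$ be the space of $x\in H$ with $\Delta(x)=g\otimes x+x\otimes 1$.

\subsection{Quantum algebras}
Let $A=\kk_\bp[u_1,\dots,u_t]$ be the {\sf quantum affine space} with relations $u_iu_j=p_{ij}u_ju_i$, where $p_{ii}=p_{ij}p_{ji}=1$. Let $\TT=(\kk^\times)^t$ be its group of diagonal automorphisms. The characters of $\TT$ form the lattice $\ZZ^t$, with basis $\epsilon_1,\dots,\epsilon_t$, and we put $\Phi=\{\epsilon_i-\epsilon_j: i\ne j\}$. Let $t_j(c)\in\TT$ multiply $u_j$ by $c$ and fix the other variables. For $\beta\in\ZZ^t$, let $\iota(\beta)\in\TT$ be conjugation by the Laurent monomial $u^\beta$. Then $\iota$ is a homomorphism, and the bicharacter $(\beta,\beta')\mapsto\beta(\iota(\beta'))$ is alternating.

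A {\sf block} of $A$ is the span of all variables that share a given row of $\bp$. Changing the basis inside a block does not change the relations. If $p_{ij}\neq1$ for all $i\ne j$, then all blocks are one-dimensional.

\begin{lemma}\label{lem.blocks}
Graded automorphisms of $A$ permute the blocks.
\end{lemma}

\begin{proof}
Elements of a block are normal. Conversely, let $a=\sum a_iu_i\ne0$ be normal and write $au_k=ba$ with $b\in A_1$. The leading monomial of $b$ is $u_k$ for every monomial order, so $b=cu_k$. Thus $p_{ik}=c$ whenever $a_i\ne0$, and $a$ lies in a block.
\end{proof}

\begin{definition}
Let $G$ be a finite group of graded automorphisms of $A$. The pair $(A,G)$ is {\sf tame} if at least one of the following holds.
\begin{enumerate}
\item[(T1)] No automorphism $\iota(\beta-\beta')$ with $\beta,\beta'\in\Phi\cup\{0\}$ has order $2$ or $3$.
\item[(T2)] The order of $G$ is prime to $6$.
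\end{enumerate}
\end{definition}

Condition (T1) holds if the group generated by the $p_{ij}$ has no element of order $2$ or $3$. It also holds if $p_{ij}=q$ for all $i<j$ and $\ord(q)\notin\{2,3,4,6\}$. Indeed, if $k$ is the first index at which $\beta-\beta'$ is nonzero, then $\iota(\beta-\beta')$ multiplies $u_k$ by $q^{\pm1}$ or $q^{\pm2}$.

\subsection{Nichols algebras}
Our reference is \cite{HS}. The Nichols algebra of a braided vector space $V$ is written $\cB(V)=T(V)/J$. Suppose $V$ is of {\sf diagonal type}, with basis $(x_i)_{i\in I}$ and braiding $x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$. Then $\cB(V)$ is $\NN^I$-graded by $\deg x_i=\alpha_i$, and we extend $q(\alpha_i,\alpha_j)=q_{ij}$ to a bicharacter. The {\sf Dynkin diagram} has vertices $i$ labelled $q_{ii}$, and an edge labelled $\tq_{ij}=q_{ij}q_{ji}$ between $i\neq j$ whenever $\tq_{ij}\ne1$. When the $q_{ij}$ are roots of unity, $\cB(V)$ is finite-dimensional if and only if no $q_{ii}$ is $1$ and every component with more than one vertex occurs in the tables of \cite{H2}. We call $\alpha\in\NN^I$ a {\sf relation degree} if $J/(VJ+JV)$ is nonzero in degree $\alpha$.

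We recall some standard facts. Put $\ad x_j(y)=x_jy-q(\alpha_j,\deg y)yx_j$. There are operators $\partial_i$ on $\cB(V)$ with $\partial_i(x_j)=\delta_{ij}$ and $\partial_i(yz)=y\partial_i(z)+q(\alpha_i,\deg z)\partial_i(y)z$, and their common kernel is $\kk$. Fix $f\in I$, let $U$ be the span of the $x_i$ with $i\ne f$, and let $K=\bigcap_{i\ne f}\ker\partial_i$. Multiplication $K\otimes\cB(U)\to\cB(V)$ is bijective. The space $M=\ad\cB(U)(x_f)$ lies in $K$, so $\partial_f$ is injective on $M$. For $y\in M$ of degree $\alpha_f+\gamma$ and $j\ne f$,
\begin{equation}\label{eq.der}
\partial_f(\ad x_j(y))=x_j\,\partial_f(y)-\tq_{fj}\,q(\alpha_j,\gamma)\,\partial_f(y)\,x_j .
\end{equation}

\begin{lemma}\label{lem.diagram}
Suppose $V$ is of diagonal type and $\dim\cB(V)<\infty$.
\begin{enumerate}
\item The Dynkin diagram contains no cycle of length at least $4$.
\item If the full subdiagram on $F\subset I$ is a path or a triangle and $\alpha=\sum_{i\in F}\alpha_i$, then $q(\alpha,\alpha)\ne1$.
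\end{enumerate}
\end{lemma}

\begin{proof}
(1) A shortest such cycle either has no chord or has four vertices. The tables of \cite{H2} contain no chordless cycle of length at least $4$, and no diagram of rank four with a $4$-cycle.

(2) We may assume $I=F=\{1,\dots,n\}$, numbered along the path, and take $f=1$. Let $y=\ad x_n\cdots\ad x_2(x_1)$. For a path, \eqref{eq.der} gives $\partial_1(y)=(1-\tq_{12})\ad x_n\cdots\ad x_3(x_2)$, which is nonzero by induction. For a triangle it gives $\partial_1(y)=(1-\tq_{12})(x_3x_2-\tq_{13}q_{32}x_2x_3)$, which is nonzero because $\tq_{23}\ne1$. Hence $K_\alpha\ne0$. As $\alpha_1$ occurs once in $\alpha$, comparing Hilbert series shows that $\alpha$ is the degree of a PBW generator. This generator has finite height, so $q(\alpha,\alpha)\ne1$.
\end{proof}

The next lemma needs no finiteness assumption. We regard $\supp\alpha$ as a full subdiagram.

\begin{lemma}\label{lem.cut}
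Let $\alpha$ be a relation degree.
\begin{enumerate}
\item If $\supp\alpha$ is disconnected, then $\alpha=\alpha_i+\alpha_j$ for some $i,j$.
\item If $\alpha_f$ has coefficient one in $\alpha$, then $\supp\alpha\setminus\{f\}$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $I=\supp\alpha$. If $U_1$ and $U_2$ are spanned by disjoint sets of vertices with no edges between them, then $\cB(U_1\oplus U_2)=\cB(U_1)\otimes\cB(U_2)$ \cite{Gr}. This algebra is defined by the relations of the two factors and the commutators $x_ix_j-q_{ij}x_jx_i$ between them, which proves (1).

For (2), suppose $V=U\oplus\kk x_f$, where $U=U_1\oplus U_2$ as above and $U_1,U_2\ne0$. Let $B$ be defined by the relations of $\cB(U_1\oplus\kk x_f)$, those of $\cB(U_2\oplus\kk x_f)$, and the commutators. None of these has degree $\alpha$. We obtain a contradiction by showing that $B\to\cB(V)$ is injective on the part $B'$ of degree one in $x_f$.

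Put $M_k=\ad\cB(U_k)(x_f)$. The space $B'$ is spanned by elements $(\ad a_2\ad a_1(x_f))\,b$ with $a_k\in\cB(U_k)$ homogeneous and $b\in\cB(U)$. Since $\ad a_1$ and $\ad a_2$ commute up to a scalar, such an element depends on $a_k$ only through $\ad a_k(x_f)$. This gives a surjection $M_2\otimes M_1\otimes\cB(U)\to B'$. In $\cB(V)$, induction with \eqref{eq.der} gives
\[\partial_f\big(\ad a_2\ad a_1(x_f)\big)=\partial_f\big(\ad a_2(x_f)\big)\,\partial_f\big(\ad a_1(x_f)\big)\in\cB(U_2)\otimes\cB(U_1).\]
Thus $M_2\otimes M_1\to M$ is injective. So is $M\otimes\cB(U)\to\cB(V)$, and the claim follows.
\end{proof}

We also need the existence of linking cocycles, which is a case of Masuoka's construction. For a Hopf $2$-cocycle $\sigma$ on $L$, the deformation $L_\sigma$ is the coalgebra $L$ with product $a*b=\sum\sigma(a_1,b_1)\,a_2b_2\,\sigma\inv(a_3,b_3)$.

\begin{lemma}[\cite{Ma}]\label{lem.link}
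Let $V$ be a Yetter--Drinfeld module over an abelian group $\Gamma$, with a basis of elements $x_i$ of degree $g_i$ and character $\chi_i$, indexed by $I_+\sqcup I_-$. For $i\in I_+$ and $j\in I_-$, suppose $\tq_{ij}=1$, and let $c_{ij}\in\kk$ be zero unless $\chi_i\chi_j=1$. Then there is a Hopf $2$-cocycle $\sigma$ on $\cB(V)\#\kk\Gamma$, with $\sigma(\gamma,-)=\sigma(-,\gamma)=\varepsilon$ for $\gamma\in\Gamma$, such that
\[x_i*x_j-q_{ij}\,x_j*x_i=c_{ij}(1-g_ig_j)\qquad(i\in I_+,\ j\in I_-).\]
\end{lemma}

\subsection{Hopf actions}
Let $A$ be a connected graded algebra generated by a finite-dimensional space $A_1$. An {\sf action} of $H$ is an $H$-module algebra structure on $A$. It is {\sf linear} if it preserves $A_1$, and {\sf inner faithful} if no nonzero Hopf ideal annihilates $A$. We identify two actions that differ by an isomorphism of Hopf algebras. If $H$ is pointed, then every nonzero Hopf ideal meets some $P_{g,1}(H)$ nontrivially. So the action is inner faithful exactly when no nonzero skew-primitive element acts by zero. In this case $G(H)$ acts faithfully, and Hopf subalgebras act inner faithfully.

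For a graded automorphism $g$, let $\Der_g$ be the space of degree-preserving maps $x\colon A\to A$ with $x(ab)=x(a)b+g(a)x(b)$. Such a map is determined by its restriction to $A_1$. If $g$ has finite order, let $\cD_g\subset\Der_g$ be the sum of the eigenspaces of $x\mapsto gxg\inv$ for eigenvalues different from $1$.

\begin{definition}
A {\sf datum} $(G,V)$ consists of a finite group $G$ of graded automorphisms and subspaces $V_g\subset\cD_g$, $g\in G$, with $hV_gh\inv=V_{hgh\inv}$ for $h\in G$. Its {\sf support} is $\supp V=\{g:V_g\ne0\}$. The datum is {\sf diagonal} if the elements of its support commute.
\end{definition}

The external direct sum $V=\bigoplus V_g$ is a Yetter--Drinfeld module over $G$, and $T(V)\#\kk G$ acts on $A$. Let $H(G,V)$ be the quotient by the largest Hopf ideal that annihilates $A$. It is pointed with group $G$ and acts inner faithfully, but it may be infinite-dimensional.

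\begin{lemma}\label{lem.datum}
Let $H$ be a finite-dimensional pointed Hopf algebra acting linearly and inner faithfully on $A$, and let $G=G(H)$. Then $V_g=P_{g,1}(H)\cap\cD_g$ defines a datum, $V$ is the infinitesimal braiding of $H$, and $\dim H\ge|G|\dim\cB(V)$. If the datum is diagonal, then equality holds and $H=H(G,V)$.
\end{lemma}

\begin{proof}
Inner faithfulness embeds $P_{g,1}(H)$ in $\Der_g$. The coradically graded Hopf algebra of $H$ is $R\#\kk G$, where $R\supset\cB(R_1)$ and $R_1=\bigoplus P_{g,1}(H)/\kk(1-g)$. A nonzero $g$-invariant element of $R_1$ of degree $g$ would generate a polynomial ring. Hence $P_{g,1}(H)=\kk(1-g)\oplus V_g$ and $R_1=V$.

The $G$-degrees of $R$ lie in the group $\Gamma$ generated by $\supp V$. If $\Gamma$ is abelian, we apply Angiono's theorem \cite{An} to $R\#\kk\Gamma$: a finite-dimensional pointed Hopf algebra with abelian group is generated by grouplike and skew-primitive elements. Thus $R=\cB(V)$, and $H$ is generated by $G$ and $V$.
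\end{proof}

\subsection{Results}
Our main theorem says that the condition in Lemma \ref{lem.datum} is the only obstruction.

\begin{theorem*}[Theorem \ref{thm.main}]
Let $A$ be a quantum affine space. Consider either all finite groups $G$, when $A$ satisfies {\rm(T1)} and has one-dimensional blocks, or all $G$ of order prime to $6$, when $A$ is arbitrary. The finite-dimensional pointed Hopf algebras with group $G$ that act linearly and inner faithfully on $A$ are exactly the $H(G,V)$ with $\dim\cB(V)<\infty$. Different data give different actions, and $\dim H(G,V)=|G|\dim\cB(V)$.
\end{theorem*}

This is an explicit list. Proposition \ref{prop.der} computes the spaces $\cD_g$, formula \eqref{eq.edge} gives the Dynkin diagram of $V$, and the tables of \cite{H2} decide finiteness. Theorem \ref{thm.mat} is the corresponding result for quantum matrix algebras. In Section \ref{sec.add} we show that the fixed rings of the actions on quantum affine spaces are fixed rings of finite groups, and we decide when they are regular. We also find the reflection groups that support non-diagonal data on commutative polynomial rings. The cases left open are collected in Section \ref{sec.ques}.

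\section{Quantum affine spaces}

Throughout this section $A=\kk_\bp[u_1,\dots,u_t]$. An {\sf arrow} $e=(j\to i,\lambda)$ consists of a source $j$, a target $i\ne j$, and a label $\lambda=\lambda_e\in\kk\setminus\{0,1\}$. We put
\begin{equation}\label{eq.arrow}
\wt e=\epsilon_i-\epsilon_j,\qquad s_e=t_j(\lambda\inv),\qquad g_e=\iota(\wt e)\,s_e,\qquad
x_e=\frac{u_iu_j\inv(1-s_e)}{1-\lambda\inv}.
\end{equation}
Since $1-s_e$ kills the monomials not involving $u_j$, the operator $x_e$ preserves $A$. It lies in $\Der_{g_e}$, sends $u_j$ to $u_i$, and kills the other variables. It has weight $\wt e$ under conjugation by $\TT$.

A finite set $Q$ of arrows is a labelled quiver on $\{1,\dots,t\}$. It defines a Yetter--Drinfeld module $V_Q=\bigoplus_{e\in Q}\kk x_e$ over $\TT$, with $q_{ef}=(\wt f)(g_e)$. Here $q_{ee}=\lambda_e$. The factors $\iota$ cancel in $\tq_{ef}$, so for $e\neq f$,
\begin{equation}\label{eq.edge}
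\tq_{ef}=\begin{cases}
\lambda_e\lambda_f&\text{if $e$ and $f$ have the same source,}\\
(\lambda_e\lambda_f)\inv&\text{if $e$ and $f$ are {\sf opposite}, that is, $\wt e=-\wt f$,}\\
\lambda_f\inv&\text{if $f$ {\sf follows} $e$, that is, $f$ starts where $e$ ends and is not opposite to $e$,}\\
\lambda_e\inv&\text{if $e$ follows $f$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
For $\alpha=\sum n_e\alpha_e$ put $\wt\alpha=\sum n_e\wt e$ and $g_\alpha=\prod g_e^{n_e}$. Then
\begin{equation}\label{eq.alpha}
g_\alpha=\iota(\wt\alpha)\prod s_e^{n_e},\qquad q(\alpha,\alpha)=(\wt\alpha)(g_\alpha).
\end{equation}

\begin{proposition}\label{prop.der}
\begin{enumerate}
\item Let $g\in\TT$. The weights of $\TT$ on $\Der_g$ lie in $\Phi\cup\{0\}$. If $\epsilon_i-\epsilon_j$ occurs, then $g=\iota(\epsilon_i-\epsilon_j)\,t_j(c)$ for some $c$. If $g$ has finite order, then $\cD_g$ has basis $\{x_e:g_e=g\}$.
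\item Let $(A,G)$ be tame and $g\in G$. If $\cD_g\ne0$, then $g$ preserves every block.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x\in\Der_g$ and $y_a=x(u_a)$. Applying $x$ to the relations gives
\begin{equation}\label{eq.rel}
y_au_b-p_{ab}\,g(u_b)y_a=p_{ab}\,y_bu_a-g(u_a)y_b .
\end{equation}

(1) The first statement holds because $\Der_g$ embeds in $\operatorname{End}(A_1)$. A nonzero element of weight $\epsilon_i-\epsilon_j$ has, up to a scalar, $y_j=u_i$ and $y_b=0$ for $b\ne j$. Then \eqref{eq.rel} gives $g(u_b)=p_{ib}p_{bj}u_b$ for $b\ne j$, so $g$ has the stated form. Conjugation by $g$ multiplies this element by $c\inv$, and it fixes the elements of weight zero. This gives the basis of $\cD_g$.

(2) By Lemma \ref{lem.blocks} we may choose bases of the blocks so that $g(u_a)\in\kk u_{\pi a}$, where the permutation $\pi$ moves $a$ only if $g$ moves the block of $u_a$. Suppose $\pi\ne1$. If $\pi$ is a transposition $(a\ b)$, then $g$ has even order. Moreover $p_{ab}=p_{ba}$, and $p_{ak}=p_{bk}$ for $k\ne a,b$. The two rows differ, so $p_{ab}=-1$ and $\iota(\epsilon_a-\epsilon_b)$ has order $2$. This contradicts tameness. Hence $\pi$ moves at least three indices.

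Leading monomials show that $yu_a=cu_{a'}y$ with $a\ne a'$ forces $y=0$, in any quantum affine space. Given $b$, choose $a$ moved by $\pi$ with $\{a,\pi a\}\not\subset\{b,\pi b\}$. Modulo $u_b$ and $u_{\pi b}$ the left side of \eqref{eq.rel} vanishes, and therefore so does $y_b$. Thus $y_b\in\kk u_b+\kk u_{\pi b}$ for every $b$ and every $x\in\Der_g$.

Fix $a$ moved by $\pi$. After subtracting a multiple of $1-g$ from $x$, we have $y_a\in\kk u_{\pi a}$. Reducing \eqref{eq.rel} modulo $u_{\pi a}$ gives $y_b\in\kk u_{\pi a}$ for all $b$. Choose $b\notin\{a,\pi a\}$ moved by $\pi$. Then $\pi a\notin\{b,\pi b\}$, so $y_b=0$. Equation \eqref{eq.rel} for this $b$ now shows that $x=0$. Therefore $\Der_g=\kk(1-g)$ and $\cD_g=0$.
\end{proof}

\begin{corollary}\label{cor.diag}
Let $(A,G)$ be tame. If all blocks are one-dimensional or $|G|$ is odd, then every datum $(G,V)$ is diagonal.
\end{corollary}

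\begin{proof}
By Proposition \ref{prop.der}, each $g\in\supp V$ acts on each block as a scalar plus an operator of rank at most one. Suppose $g,g'\in\supp V$ do not commute on a block $E$, so that $\dim E\geq2$. The images of the two operators of rank one span a subspace $P$ of dimension at most two, stable under $g$ and $g'$, and both act on $E/P$ by scalars. By complete reducibility, $P$ is an irreducible $\langle g,g'\rangle$-module of dimension two. So $|G|$ is even.
\end{proof}

From here through Proposition \ref{prop.bound}, we assume that $(A,G)$ is tame and that $(G,V)$ is a diagonal datum with $\dim\cB(V)<\infty$. Let $\Gamma$ be the group generated by $\supp V$. It is an abelian normal subgroup of $G$ that preserves the blocks, so we may choose the variables with $\Gamma\subset\TT$. Let $Q$ be the set of arrows $e$ such that $x_e$ has a nonzero coefficient in some element of $V_{g_e}$. Then $V\subset V_Q$, as Yetter--Drinfeld modules over $\Gamma$. A vertex is a {\sf sink} if no arrow of $Q$ starts there.

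\begin{lemma}\label{lem.twins}
\begin{enumerate}
\item If distinct arrows $e,f\in Q$ satisfy $g_e=g_f$ and $\lambda_e=\lambda_f$, then they have the same source and their targets lie in one block. In particular, $V=V_Q$ if all blocks are one-dimensional.
\item If at most one arrow of $F\subset Q$ ends at a sink, then $\dim\cB(V_F)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lambda$ be the common label. We have $q_{ef}=q_{fe}=\lambda$ and $\iota(\wt e-\wt f)=s_e\inv s_f$. Suppose the sources differ. If $e$ and $f$ are opposite, then $\lambda=q_{ef}=q_{ee}\inv=\lambda\inv$. Otherwise \eqref{eq.edge} gives $\lambda^2\in\{1,\lambda\inv\}$. So $\ord(\lambda)$ is $2$ or $3$. This number divides $|G|$ and is the order of $\iota(\wt e-\wt f)$, contrary to tameness. Hence the sources agree and $\iota(\wt e-\wt f)=1$, which says that the targets have equal rows.

(2) For $e\in Q$, the projection $V\to\kk x_e$ is a nonzero morphism of Yetter--Drinfeld modules over $\Gamma$. Suppose $\kk x_e\cong\kk x_f$ with $e\ne f$. By (1), the targets $i\ne k$ lie in one block, and $\Gamma$ acts on $u_i$ and $u_k$ by the same character. If an arrow $h\in Q$ started at $i$ or $k$, then $g_h$ would have different eigenvalues on $u_i$ and $u_k$. So both targets are sinks. The modules $\kk x_e$, $e\in F$, are therefore pairwise nonisomorphic, and $V_F$ embeds in $V$.
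\end{proof}

Call an arrow of $Q$ {\sf internal} if it has an opposite arrow in $Q$, and {\sf external} otherwise.

\begin{lemma}\label{lem.cycles}
Every simple oriented cycle of $Q$ has length two. The internal arrows form vertex-disjoint chains $\bullet\rightleftarrows\bullet\rightleftarrows\cdots\rightleftarrows\bullet$. In each chain, the arrows pointing right have a common label $\lambda$ and those pointing left have label $\lambda\inv$. If $Q_+$ and $Q_-$ are the sets of internal arrows pointing right and left, then the Dynkin diagram has no edge between $Q_+$ and $Q_-$.
\end{lemma}

\begin{proof}
An arrow on an oriented cycle does not end at a sink, so Lemmas \ref{lem.twins} and \ref{lem.diagram} apply to any set of such arrows. By \eqref{eq.alpha}, the Dynkin diagram of such a set cannot be a path or a triangle if its weights add up to zero.

By \eqref{eq.edge}, a simple oriented cycle of length $n\ge3$ gives a cycle of length $n$ in the Dynkin diagram, of total weight zero. This is impossible. Likewise, opposite arrows are not joined by an edge, so their labels are inverse to each other. In particular, an internal arrow $e$ has a unique opposite $e'$.

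Let $e\ne f$ be internal arrows with the same source. If $\lambda_e\lambda_f\ne1$, then the Dynkin diagram on $e',f,e,f'$ is a path, of total weight zero. Hence $\lambda_e\lambda_f=1$. If three internal arrows $e_1,e_2,e_3$ had the same source, then the edges between $e_a'$ and $e_b$ for $a\ne b$ would form a hexagon. So the undirected graph formed by the pairs $\{e,e'\}$ has no cycles and no vertex of degree more than two. This gives the chains and their labels. The last statement follows from \eqref{eq.edge}.
\end{proof}

The next result is the key step. It shows that a Nichols relation cannot act as a new skew derivation.

\begin{proposition}\label{prop.flow}
Let $\alpha$ be a relation degree of $\cB(V_Q)$ that is not of the form $\alpha_e+\alpha_{e'}$ for opposite arrows. Then $\Der_{g_\alpha}$ has no nonzero element of weight $\wt\alpha$.
\end{proposition}

\begin{proof}
Suppose it has one. By Proposition \ref{prop.der}, $\wt\alpha$ is $0$ or some $\epsilon_i-\epsilon_j$. View $\alpha$ as a multiset of arrows. It is then a sum of simple oriented cycles and, in the second case, one simple path from $j$ to $i$. So at most one arrow of $F=\supp\alpha$ ends at a sink, and $\dim\cB(V_F)<\infty$. By Lemma \ref{lem.cycles}, each external arrow of $F$ has coefficient one in $\alpha$.

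Suppose a cycle occurs, so that $F$ contains opposite arrows $e\in Q_+$ and $e'\in Q_-$. Since $\alpha\ne\alpha_e+\alpha_{e'}$, the Dynkin diagram on $F$ is connected by Lemma \ref{lem.cut}(1). Take a shortest path from $e$ to $e'$ in this diagram. There is no edge between $Q_+$ and $Q_-$, so the path passes through an external arrow $f$. The two neighbours of $f$ on the path are not adjacent. By Lemma \ref{lem.cut}(2), they are connected in $F\setminus\{f\}$. This produces a cycle of length at least $4$, contrary to Lemma \ref{lem.diagram}(1).

Hence $\alpha$ is a simple path from $j$ to $i$, of length at least two. Exactly one of its arrows starts at its second vertex $k\neq j$, so $\prod_{e\in F}s_e$ does not fix $u_k$. By \eqref{eq.alpha}, $g_\alpha$ is not of the form $\iota(\wt\alpha)\,t_j(c)$. This contradicts Proposition \ref{prop.der}(1).
\end{proof}

For opposite arrows $e\in Q_+$ and $e'\in Q_-$ we have $q_{ee'}=\lambda_e\inv$ and $g_eg_{e'}=s_es_{e'}$. As operators on $A$,
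\begin{equation}\label{eq.link}
x_ex_{e'}-q_{ee'}x_{e'}x_e=(1-\lambda_e)\inv(1-g_eg_{e'}).
\end{equation}
Indeed, both sides lie in $\Der_{g_eg_{e'}}$ because $\tq_{ee'}=1$, and they agree on the variables.

\begin{proposition}\label{prop.bound}
We have $\dim H(G,V)\le|G|\dim\cB(V)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem.link} to $Q_+\sqcup Q_-$ and the group $\TT$, with $c_{ee'}=(1-\lambda_e)\inv$ for opposite arrows and all other constants zero. Let $\sigma$ be the resulting cocycle. For $n\ge1$, let $R_n$ be the quotient of $T(V_Q)$ by the Nichols relations of total degree at most $n$. It is an $\NN^Q$-graded braided Hopf algebra. The kernel of $R_n\to R_{n+1}$ is generated by homogeneous primitive elements $r$, whose degrees are relation degrees. Killing the external arrows maps $R_n$ onto $\cB(V_{Q_+\sqcup Q_-})$. We pull $\sigma$ back along this map and put $L_n=(R_n\#\kk\TT)_\sigma$.

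The deformed product agrees with the original one up to terms of lower total degree, and multiplication by $\TT$ is unchanged. It follows that the map $T(V_Q)\#\kk\TT\to L_1$ fixing $\TT$ and $V_Q$ is an isomorphism of Hopf algebras. It also follows that the elements $r$ generate the kernel of $L_n\to L_{n+1}$. In particular, $L_1$ acts on $A$.

Suppose the action factors through $L_n$, and let $r$ be as above, of degree $\alpha$. The coalgebra is not deformed, so $r$ acts as an element of $\Der_{g_\alpha}$ of weight $\wt\alpha$. If $\alpha=\alpha_e+\alpha_{e'}$ for opposite arrows, then up to a scalar
\[r=x_e*x_{e'}-q_{ee'}\,x_{e'}*x_e-(1-\lambda_e)\inv(1-g_eg_{e'}),\]
which acts by zero by \eqref{eq.link}. Otherwise $r$ acts by zero by Proposition \ref{prop.flow}. Thus the action factors through every $L_n$, and so through $L=(\cB(V_Q)\#\kk\TT)_\sigma$.

The subspace $\cB(V)\#\kk\Gamma$ is a Hopf subalgebra of $L$, and in it $\Gamma$ and $V$ act as prescribed. Hence $\dim H(\Gamma,V)\le|\Gamma|\dim\cB(V)$. The subalgebra of $H(G,V)$ generated by $\Gamma$ and $V$ acts inner faithfully, so it is $H(\Gamma,V)$. It is normalized by $G$. Therefore $H(G,V)=H(\Gamma,V)\,\kk G$ has dimension at most $[G:\Gamma]\dim H(\Gamma,V)$.
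\end{proof}

\begin{theorem}\label{thm.main}
Let $(A,G)$ be tame. The map $V\mapsto H(G,V)$ is a bijection between
\begin{enumerate}
\item diagonal data $(G,V)$ with $\dim\cB(V)<\infty$, and
\item linear inner faithful actions on $A$ of finite-dimensional pointed Hopf algebras with group $G$ and diagonal datum.
\end{enumerate}
Moreover $\dim H(G,V)=|G|\dim\cB(V)$. The word ``diagonal'' may be omitted in both places if all blocks are one-dimensional or $|G|$ is odd.
\end{theorem}

\begin{proof}
Every action in (2) comes from a datum in (1), by Lemma \ref{lem.datum}. Given $V$ as in (1), the Hopf algebra $H(G,V)$ is finite-dimensional by Proposition \ref{prop.bound}. Its datum $(G,V')$ satisfies $V\subset V'$, and
\[|G|\dim\cB(V')\le\dim H(G,V)\le|G|\dim\cB(V).\]
So $V'=V$, which gives injectivity and the dimension. The last statement is Corollary \ref{cor.diag}.
\end{proof}

When the blocks are one-dimensional, the actions with group $G$ therefore correspond to the $G$-stable sets $Q$ of arrows such that $g_e\in G$ for all $e\in Q$ and the diagram \eqref{eq.edge} occurs in \cite{H2}. For larger blocks, the only change is that $u_i$ in \eqref{eq.arrow} may be replaced by a linear form in its block. For the group orders considered in \cite{AS}, the tables are not needed.

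\begin{corollary}
Suppose all blocks are one-dimensional and $|G|$ is prime to $210$. The linear inner faithful actions of finite-dimensional pointed Hopf algebras with group $G$ correspond to the $G$-stable sets $Q$ of arrows with all $g_e\in G$ such that
\begin{enumerate}
\item two distinct arrows that are opposite or have the same source have inverse labels;
\item if $f$ follows $e$, then $\lambda_f=\lambda_e^{a}$ with $a\in\{1,2,3\}$; and
\item the Cartan matrix with $a_{ef}=-a$ and $a_{fe}=-1$ for the pairs in {\rm(2)}, and all other off-diagonal entries zero, is of finite type.
\end{enumerate}
\end{corollary}

\begin{proof}
For such orders, $\cB(V_Q)$ is finite-dimensional exactly when it is of finite Cartan type \cite{H2}. An edge then satisfies $\tq_{ef}=\lambda_e^{-a}=\lambda_f^{-b}$ with $1\le ab\le3$. For arrows with the same source this would give $\lambda_e^{ab+a+b}=1$, where $ab+a+b\in\{3,5,7\}$. So there is no such edge. If $f$ follows $e$, it gives $b=1$ and $\lambda_f=\lambda_e^a$. Opposite arrows are covered by Lemma \ref{lem.cycles}. The converse is clear from \eqref{eq.edge}.
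\end{proof}

\begin{example}
Suppose the $p_{ij}$ are roots of unity satisfying (T1), and let $\lambda\ne1$ be a root of unity of order prime to $6$. In each case below, let $G$ be generated by the $g_e$.

(1) A chain $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows t$ with labels $\lambda^{\pm1}$ gives the familiar action of a multiparameter small quantum group of type $A_{t-1}$. By Lemma \ref{lem.cycles}, only diagrams of type $A$ can be doubled in this way.

(2) Take any connected Dynkin diagram of finite type on the vertices $1,\dots,t-1$. Let $d_j\in\{1,2,3\}$ be proportional to the squared length of the $j$th simple root. Orient the diagram towards a long root, and add an arrow from that root to $t$. Give the arrow with source $j$ the label $\lambda^{d_j}$. By \eqref{eq.edge}, $V_Q$ has the given Cartan type. For instance, a multiparameter small quantum Borel algebra of type $E_8$ acts linearly and inner faithfully on each such $A$ with nine variables.
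\end{example}

\section{Quantum matrix algebras}

Let $N\ge3$ and let $q$ be a root of unity of odd order $\ell\ge5$. The algebra $\qmn$ has generators $Y_{ab}$, $1\le a,b\le N$. For $a<c$ and $b<d$ its relations are
\[Y_{ab}Y_{ad}=qY_{ad}Y_{ab},\quad Y_{ab}Y_{cb}=qY_{cb}Y_{ab},\quad Y_{ad}Y_{cb}=Y_{cb}Y_{ad},\quad [Y_{ab},Y_{cd}]=(q-q\inv)Y_{ad}Y_{cb},\]
where the first holds in every row and the second in every column. Let $\cH$ be the torus of automorphisms $(r;c)\colon Y_{ab}\mapsto r_ac_bY_{ab}$. For $1\le b<N$, let $d_b$ have entries $q,q\inv$ in positions $b,b+1$ and $1$ elsewhere, and let $d_0=(q\inv,1,\dots,1,q)$. The following table defines elements $x\in\Der_{g_x}$. Generators that are not listed are sent to zero.
\[
\begin{array}{|c|c|c|c|}\hline
x&\text{action}&g_x&g_xxg_x\inv\\\hline
C_b&Y_{a,b+1}\mapsto Y_{ab}\ \text{for all }a&(1;d_b)&q^2x\\
C_0&Y_{11}\mapsto Y_{1N}&((q^{-2},1,\dots,1);d_0)&q^2x\\
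C'_b&Y_{ab}\mapsto Y_{a,b+1}\ \text{for all }a&(1;d_b)&q^{-2}x\\
C'_0&Y_{NN}\mapsto Y_{N1}&((1,\dots,1,q^2);d_0)&q^{-2}x\\\hline
\end{array}
\]
Transposition gives elements $R_b$ and $R'_b$ for $0\le b<N$. Let $\Sigma$ be the set of these $4N$ operators. Cline and Gaddis prove the following \cite[Section 4]{CG}. Suppose $g\in\cH$ has finite order, $0\ne x\in\Der_g$, $gx=\lambda xg$ with $m=\ord(\lambda)\ge3$, and $x^m=0$. Then $x$ is a multiple of an element $y$ of $\Sigma$, and $g=g_y$.

\begin{lemma}\label{lem.mat}
If $g\in\cH$ has odd order, then $\cD_g$ has basis $\{x\in\Sigma:g_x=g\}$. The elements of this basis have distinct eigenvalues under conjugation by $g$.
\end{lemma}

\begin{proof}
The space $\cD_g$ is spanned by $\cH$-weight vectors $x$ of weights $\beta$ with $m=\ord\beta(g)\ge3$. By the quantum binomial formula, $x^m\in\Der_{g^m}$. It kills the generators, since $m\beta$ is not a difference of two of their weights. So $x^m=0$ and the quoted result applies. The second statement is read from the table.
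\end{proof}

Make $\Sigma$ into a graph as follows. Each of the four families $C,R,C',R'$ forms an $N$-cycle, with $b$ joined to $b+1$ modulo $N$. The remaining edges are $\{C_0,R_1\}$, $\{R_0,C_1\}$, $\{C_0',R'_{N-1}\}$, and $\{R_0',C'_{N-1}\}$. Call $S\subset\Sigma$ {\sf admissible} if the full subgraph on $S$ is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$, and $S$ contains none of the pairs
\begin{equation}\label{eq.bad}
\{C_0,R_0\},\quad\{C_0',R_0'\},\quad\{C_0,R_1'\},\quad\{R_0,C_1'\},\quad\{C_0',R_{N-1}\},\quad\{R_0',C_{N-1}\}.
\end{equation}

\begin{theorem}\label{thm.mat}
Let $G\subset\cH$ have odd order. The linear inner faithful actions on $\qmn$ of finite-dimensional pointed Hopf algebras with group $G$ correspond bijectively to the admissible sets $S$ with $g_x\in G$ for all $x\in S$. The Hopf algebra attached to $S$ has dimension $|G|\,\ell^{\,n}$, where $n$ is the number of positive roots of the diagram on $S$.
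\end{theorem}

\begin{proof}
By Lemmas \ref{lem.datum} and \ref{lem.mat}, any such Hopf algebra is $H(G,V)$, where $V$ has a basis $S\subset\Sigma$. Put $\lambda=q^2$. From the table, unprimed vertices and the edges of $\Sigma$ between them have labels $\lambda$ and $\lambda\inv$ respectively. For primed vertices these labels are inverted. The only other pairs with $\tq\ne1$ are those in \eqref{eq.bad}. Up to inverting $\lambda$, the first two have labels $(\lambda,\lambda^2,\lambda)$ and the others have labels $(\lambda,\lambda,\lambda\inv)$, with the edge label in the middle. They are of Cartan type, with $a_{12}a_{21}$ equal to $(\ell-2)^2$ or $\ell-1$, which is at least $4$. A Nichols algebra of Cartan type is finite-dimensional only if its Cartan matrix is of finite type \cite{H1}. Hence $S$ is admissible.

Conversely, let $S$ be admissible. We verify the relations of the Hopf algebra $u(\mathcal D,\boldsymbol\lambda,0)$ of \cite{AS} attached to $G$ and $S$, which has the stated dimension. A quantum Serre element in two unprimed or two primed generators, including a commutator of nonadjacent ones, acts as an element of some $\cD_g$ with eigenvalue $q^{\pm4}$ or $q^{\pm6}$. These differ from $q^{\pm2}$, so it acts by zero by Lemma \ref{lem.mat}. For an unprimed and a primed generator, evaluation on the $Y_{ab}$ gives
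\[C_bC_b'-q^{-2}C_b'C_b=(1-q^2)\inv(1-g_{C_b}^2)\qquad(1\le b<N),\]
and the same for $R_b$. The operators $C_b$ and $R'_a$ commute for $a,b\geq1$, as do $R_a$ and $C_b'$, and their braiding constants are $1$. For every other such pair outside \eqref{eq.bad}, both products kill the $Y_{ab}$. Thus the linking relations hold. Finally, a root vector has self-braiding $q^{\pm2}\ne1$, so its $\cH$-weight is nonzero and its $\ell$th power kills the $Y_{ab}$. A Hopf ideal that kills the generators kills the algebra. So $u(\mathcal D,\boldsymbol\lambda,0)$ acts. No nonzero skew-primitive element acts by zero, so the action is inner faithful, and its datum is spanned by $S$.
\end{proof}

The set of all operators with $b\ne0$ gives the usual action of two commuting small quantum groups of type $A_{N-1}$. For $N=5$, the set $\{C_0,C_1,C_2,C_4,R_1,R_2,R_3,R_4\}$ is admissible of type $E_8$.

\section{Additional results}\label{sec.add}

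\subsection{Invariants}
We return to a quantum affine space $A$. Kirkman, Kuzmanovich, and Zhang proved that the fixed ring of a finite group of graded automorphisms of $A$ has finite global dimension if and only if the group is generated by quasi-reflections, and that the fixed ring is then a quantum affine space with a weighted grading \cite[Theorem 1.1]{KKZ}. An element of $\TT$ is a quasi-reflection exactly when it moves a single variable.

\begin{theorem}\label{thm.inv}
Let $H=H(G,V)$ be as in Theorem \ref{thm.main}, with quiver $Q$. The group $\widehat G$ generated by $G$ and the $s_e$, $e\in Q$, is finite, and $A^H=A^{\widehat G}$. Consequently $A^H$ has finite global dimension if and only if $\widehat G$ is generated by quasi-reflections. In that case $A^H$ is a quantum affine space.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.twins}(1), each eigenvector of $g$ in $V_g$ has the form $x=a\,u_j\inv(1-s_e)$, where $0\ne a\in A_1$ and $e\in Q$ has source $j$. Every $s_e$ arises in this way. Since $A$ is a domain, $\ker x$ is the fixed ring of $s_e$. As $G$ and $V$ generate $H$, we get $A^H=A^{\widehat G}$.

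The map $s_e$ is the only graded automorphism that fixes $\ker x$ pointwise and has determinant $\lambda_e\inv$ on $A_1$. So $G$ permutes the $s_e$ by conjugation. They commute and have finite order, and hence $\widehat G$ is finite.
\end{proof}

In the tame case this answers the question of \cite[Section 6]{CG} on the global dimension of fixed rings of generalized Taft algebras.

\begin{corollary}
Let $e=(j\to i,\lambda)$, where $g_e$ has finite order and $m=\ord(\lambda)$. The fixed ring of the generalized Taft algebra generated by $g_e$ and $x_e$ has finite global dimension if and only if $p_{ij}^m=1$ and the orders of the $p_{ik}p_{kj}$, $k\ne j$, are pairwise coprime.
\end{corollary}

\begin{proof}
As above, the fixed ring is that of $\widehat G=\langle\iota(\wt e),s_e\rangle\subset\TT$. This group is generated by quasi-reflections exactly when it is the product of its $t$ coordinate projections. Raising the $j$th coordinate to the $m$th power identifies $\widehat G/\langle s_e\rangle$ with a cyclic group whose generator has entries $p_{ij}^m$ and $p_{ik}p_{kj}$, $k\ne j$. So the condition is that these entries have pairwise coprime orders. The entry for $k=i$ is $p_{ij}$, which forces $p_{ij}^m=1$.
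\end{proof}

\subsection{Polynomial rings}
Now let $A=\kk[u_1,\dots,u_t]$. It satisfies (T1), so Theorem \ref{thm.main} classifies the actions with diagonal datum. By Proposition \ref{prop.der}, the support of any datum consists of complex reflections $s$, and
\[\cD_s=\{a\,\partial_s: a\in A_1,\ s(a)=a\},\qquad \partial_s=v_s\inv(1-s),\]
where $v_s$ spans the image of $1-s$ on $A_1$. Conjugation by $s$ acts on $\cD_s$ by $\det(s)\inv$. We use the Shephard--Todd notation, and refer to \cite{LT} for the classification of reflection groups and their reflection subgroups.

We need four results. In each, $V$ is a Yetter--Drinfeld module over a finite nonabelian group $W$ generated by its support, and $\dim\cB(V)<\infty$.
\begin{enumerate}
\item[(N1)] If $W$ is solvable and $\supp V$ is one conjugacy class, then this class is the affine rack $\operatorname{Aff}(3,2)$, $\operatorname{Aff}(5,2)$, $\operatorname{Aff}(5,3)$, $\operatorname{Aff}(7,3)$ or $\operatorname{Aff}(7,5)$, the tetrahedral rack with four elements, or the rack of transpositions or of $4$-cycles in $S_4$. Each $g$ acts on $V_g$ by $-1$, or in the tetrahedral case possibly by a primitive cube root of unity \cite{AHV}.
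\item[(N2)] If $\supp V$ consists of two classes that do not commute, then their sizes are $(2,2)$, $(3,2)$, or $(4,2)$, and each $g$ acts on $V_g$ by $-1$ \cite[Theorem 2.1]{HV1}.
\item[(N3)] The support does not consist of three pairwise noncommuting classes, since the diagrams in the classification of \cite{HV2} are trees.
\item[(N4)] The support is not the class of transpositions of $W=S_n$ with $n\ge6$. By \cite[Theorem 1.1]{AFGV} only two modules need to be considered, and both are excluded by the recent solution of the Fomin--Kirillov problem \cite{AAHLRV}.
\end{enumerate}

One further case needs a separate argument. Reduction to positive characteristic was introduced for such questions in \cite{HMV}, and the functor used below is the Brauer construction of modular representation theory.

\begin{lemma}\label{lem.ico}
If $(G,V)$ is a datum for $A$ with $\dim\cB(V)<\infty$, then two elements of $\supp V$ of order $5$ generate a solvable group.
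\end{lemma}

\begin{proof}
Suppose they generate a nonsolvable group $W$. It acts irreducibly on a plane $P\subset A_1$ and trivially on a complement, and its image in $\operatorname{PGL}(P)$ is icosahedral. Let $X$ be the $W$-class of one generator, and let $\zeta$ be its determinant. The lines $\kk v_s$, $s\in X$, are the twelve vertices of an icosahedron. If $s'\in X$ is antipodal to $s$, then $z=ss'$ acts on $P$ as the scalar $\zeta$.

The space $V_s$ is stable under $s'$. So it contains $v_{s'}\partial_s$, or else $a\partial_s$ for some nonzero $W$-invariant $a$. In the first case $V$ also contains $v_s\partial_{s'}$. These are opposite arrows, both labelled $\zeta\inv$, which contradicts Lemma \ref{lem.diagram}(2). In the second case the elements $x_s=a\partial_s$, $s\in X$, span a module $U$ induced from a character. We scale them so that $W$ permutes them up to roots of unity. The braiding acts on $x_s\otimes x_{s'}$ as the flip, and $z$ acts on $U$ by $\zeta\inv$.

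Reduce $U$ modulo a prime above $2$. The ranks of the quantum symmetrizers cannot increase, so the Nichols algebra $B$ of the reduction is finite-dimensional. Choose $\tau\in W$ of $2$-power order that induces a half-turn of the icosahedron. Then $\tau^2$ is a scalar of $2$-power order on $P$, so it acts trivially on $B$. In characteristic $2$, the functor $E\mapsto\ker(1+\tau)/\im(1+\tau)$ on $\ZZ/2$-modules preserves tensor products. It therefore sends $B$ to a finite-dimensional connected graded braided Hopf algebra $\overline B$.

The half-turn reverses two diagonals $\{s_k,s_k'\}$, $k=1,2$. The elements $n_k=x_{s_k}x_{s'_k}=x_{s'_k}x_{s_k}$ are $\tau$-invariant. They span two summands in the decomposition of $B_2$ by orbits of the braiding on $X\times X$, so their images in $\overline B$ are linearly independent. These images are primitive, because
\[\Delta(n_k)=n_k\otimes1+1\otimes n_k+(1+\tau)(x_{s_k}\otimes x_{s_k'}).\]
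Both have degree $z$, so all their braiding constants equal $\zeta^{-2}$, which still has order $5$. This braiding is of Cartan type with $a_{12}=a_{21}=-3$. Its root system is infinite in any characteristic \cite[Chapter 15]{HS}. Its Nichols algebra is a subquotient of $\overline B$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm.refl}
Let $H$ be a finite-dimensional pointed Hopf algebra acting linearly and inner faithfully on $\kk[u_1,\dots,u_t]$, with datum $(G,V)$. Every irreducible factor of the reflection group generated by $\supp V$ is cyclic or is one of
\[A_2,\qquad A_3,\qquad A_4,\qquad B_2,\qquad G_4.\]
Each of these groups occurs.
\end{theorem}

\begin{proof}
Put $X=\supp V$. Statements (N1)--(N4) apply to every subset of $X$ that is stable under the group it generates. Let $s,s'\in X$ be noncommuting, and let $W_0=\langle s,s'\rangle$.

If $s$ and $s'$ are not conjugate in $W_0$, then they are involutions by (N2). So $W_0$ is dihedral, its two classes of reflections have equal size, and $W_0=B_2$. If they are conjugate and $W_0$ is solvable, then (N1) leaves two possibilities. Either they are involutions and $W_0=A_2$, or they have order $3$, their class has four elements, and $W_0=G_4$. If $W_0$ is not solvable, then it is icosahedral modulo its center and $s$ has order $3$ or $5$. Order $5$ is excluded by Lemma \ref{lem.ico}. For order $3$, the class of $s$ contains two elements whose images generate a tetrahedral group and are not conjugate in it. This contradicts the first case. So $W_0$ is $A_2$, $B_2$, or $G_4$.

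Let $W$ be a noncyclic irreducible factor. The noncommuting pairs make $X\cap W$ a connected graph. Hence $X\cap W$ is either one class of elements of order $3$, or the set of all reflections in $W$, all of order $2$.

In the first case $W$ is $G_4$, $G_{20}$, $G_{25}$, or $G_{32}$. The icosahedral group $G_{20}$ is excluded as above. The group $G_{25}$ is solvable and the class has twelve elements, so (N1) excludes it and also $G_{32}\supset G_{25}$.

In the second case, none of the following is a reflection subgroup of $W$:
\begin{itemize}
\item $G(m,m,2)$ with $m\ge5$, by the analysis of $W_0$;
\item $G_{12}$, $G(3,3,3)$, $G(4,4,3)$, or $D_4$, by (N1), since these are solvable and have a single class of at least nine reflections;
\item $B_3$ by (N2), $G(4,2,2)$ by (N3), or $A_5$ by (N4).
\end{itemize}
This leaves only $A_2,A_3,A_4,B_2$. Indeed, $G(m,m,n)\supset G(m,m,2)$, $G(2m,m,2)\supset G(2m,2m,2)$, and $G(2m,m,n)\supset B_3$ for $n\ge3$. Among the exceptional groups, $G_{13}$ contains $G_{12}$ and $G_{24}$ contains $B_3$. The groups $G_{22},G_{23},G_{27},G_{30}$ contain $G(5,5,2)$, and $G_{28},G_{29},G_{31},G_{33},\dots,G_{37}$ contain $D_4$.

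For existence, let $W$ be one of the five groups, acting on the sum $A_1$ of its reflection representation and an invariant line $\kk a$. Let $X$ be the set of its reflections, or one class of them for $G_4$, and put $V_s=\kk a\partial_s$ for $s\in X$. Then $\cB(V)$ has dimension $12$, $576$, $8294400$, $64$, or $5184$ respectively. The first three are Fomin--Kirillov algebras (see \cite{AHV}), the fourth is \cite[Example 1.2]{HV1}, and the last is from \cite{HLV}. A product of two elements of $V$ kills $A_1$. So the Nichols ideal kills $A_1$ and, being a Hopf ideal, kills $A$. Thus $\cB(V)\#\kk W$ acts, and the action is inner faithful. For Coxeter groups this is a homogeneous form of Bazlov's action by divided differences \cite{Ba}. Cyclic groups arise from Taft algebras.
\end{proof}

\section{Questions and remarks}\label{sec.ques}

Without tameness, Lemma \ref{lem.twins} fails. A skew-primitive element can then be a sum of arrows with different sources, and oriented cycles of length three do occur \cite[Section 3]{CG}. Also, Theorem \ref{thm.refl} determines the reflection groups of non-diagonal data on polynomial rings, but does not list the Hopf algebras. These are the two ways in which Theorem \ref{thm.main} stops short of all quantum affine spaces and all pointed Hopf algebras.

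\begin{question}
Is $\dim H(G,V)=|G|\dim\cB(V)$ for every datum on every quantum affine space?
\end{question}

There are also actions of Hopf algebras that are not pointed, even in two commuting variables. Let $q$ have odd order at least $3$, and give $u_q(\mathfrak{sl}_2)$ the coproduct $\Delta(E)=E\otimes1+K\otimes E$, $\Delta(F)=F\otimes K\inv+1\otimes F$. It coacts on $\kk[u,v]$ by $u\mapsto u\otimes1$ and $v\mapsto v\otimes K\inv+u\otimes(F+EK\inv)$. The two coefficients generate $u_q(\mathfrak{sl}_2)$. So its dual, which is not pointed, acts inner faithfully.

\begin{question}
Which finite-dimensional Hopf algebras that are not pointed act linearly and inner faithfully on a quantum affine space?
\end{question}

\end{document}
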